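# Soliton limits of two-step nilpotent Lie algebras of types $(2,q)$ and $(D-2,q)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikolayevsky classified the Einstein nilradicals of type $(2,q)$ and left open the dual type $(D-2,q)$, where $D=q(q-1)/2$. For every algebra of either type, with $q\ge5$ in the dual case, we compute the nilsoliton to which the rescaled Ricci flow converges. This contains his classification and settles the dual case. We then determine, for all $q\ge6$, the types $(p,q)$ that contain an algebra which is not an Einstein nilradical. This answers a question of Oscari.

## 1. Introduction

A metric nilpotent Lie algebra is a *nilsoliton* if its Ricci operator is a scalar plus a derivation. A nilpotent Lie algebra admits such a metric exactly when it is an *Einstein nilradical*, that is, the nilradical of an Einstein metric solvable Lie algebra [L1].

Let $\Lambda$ be the space of real skew-symmetric $q\times q$ matrices, with $\langle J,J'\rangle=\frac12\operatorname{tr}J^tJ'$ and standard orthonormal basis $e_{ij}$, $i<j$. Put $D=\dim\Lambda$. Linearly independent $J_1,\dots,J_p\in\Lambda$ define a metric two-step nilpotent algebra $\mathbb R^q\oplus\mathbb R^p$ of *type* $(p,q)$ by
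$$[x,y]=\sum_a(x^tJ_ay)\,z_a,$$
the standard basis being orthonormal.

We denote the underlying Lie algebra by $\mathfrak n_W$, where $W=\operatorname{span}(J_a)$. Its isomorphism class corresponds to the class of $W$ under congruence $W\mapsto gWg^t$. The *dual* algebra is $\mathfrak n_W^*=\mathfrak n_{W^\perp}$. A *pencil* is a two-dimensional $W$. The algebras of types $(2,q)$ and $(D-2,q)$ are thus the $\mathfrak n_W$ and $\mathfrak n_W^*$ with $W$ a pencil.

### Previous results

* Nikolayevsky [N1, Theorem 1] classified the Einstein nilradicals of type $(2,q)$ and left the type $(D-2,q)$ open. All algebras with $p\in\{1,D-1,D\}$ are Einstein nilradicals (see [N1]). The types with $q\le5$, other than $(5,5)$, are treated in [N2].
* Duality preserves Einstein nilradicals whose soliton derivation has only the two eigenvalues $1,2$ up to scale [GK]. It does not preserve them in general [N1].
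* The scalar-curvature-normalized Ricci flow on a nonabelian simply connected nilpotent group converges, after pull-back by diffeomorphisms, to a nilsoliton on a possibly different group [L2]. The limit is independent of the initial left-invariant metric [BL2]. We call its Lie algebra the *soliton limit*. An algebra is an Einstein nilradical exactly when it is isomorphic to its soliton limit. These general results do not identify the limit otherwise; examples are computed in [P].
* Indecomposable non-Einstein nilradicals of type $(p,q)$ exist for $q\ge8$ and $2\le p\le\frac54q-8$ (Jablonski [J]). They also exist for $q\ge21$ and $q-1\le p\le D-2q+9$ (Oscari [O]). Oscari stated existence for $D-2q+10\le p\le D-2$ as an open question. Low-dimensional examples appear in [LW, N2].

### Normal forms

A *weighted path* has vertices $0,1,\dots,n$ and edges $(t-1,t)$. The edges are coloured alternately $1,2,1,\dots$ and carry weights $\alpha_t\ge0$. The path defines the pair
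$$J_a=\sum_{t\text{ of colour }a}\sqrt{\alpha_t}\;e_{t-1,t}\qquad(a=1,2).$$
All choices of positive weights give congruent pairs, by a diagonal change of basis.

By the real Kronecker classification ([LR, Theorem 5.1]; see [N1, §3.1]), a pencil is congruent to a direct sum of the following blocks.

* $\mathsf K_k$, $k\ge0$, of size $2k+1$. In any basis $(A_1,A_2)$ of $W$, it is congruent to the path with $2k$ edges and positive weights.
* $\mathsf E_l(\xi)$, $l\ge1$, of size $2l$, where $\xi\in\mathbb P(W)$ is the unique point at which the block is degenerate. In any basis with $[A_2]=\xi$, it is congruent to the path with $2l-1$ edges and positive weights.
* $\mathsf C_n(\zeta)$, $n\ge1$, of size $4n$, which is degenerate at a pair $\zeta,\bar\zeta$ of nonreal points.

The list of blocks, up to projective transformations of the points, is a complete invariant. The blocks $\mathsf E$ and $\mathsf C$ form the *regular part*. Let $2d$ be its size, and let $m(\xi)$ be the sum of the indices $l$ of all blocks $\mathsf E_l(\xi)$.

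### The limit pencil

For $\theta\ge1$ put
$$g_k(\theta)=\sum_{i=1}^k\min(\theta,2i^2),\qquad
h_l(\theta)=\begin{cases}l\theta-\frac13(2l^3+l),&\theta>\lceil l^2/2\rceil,\\[2pt]
-g_{\lfloor l/2\rfloor}(\theta)-g_{\lfloor(l-1)/2\rfloor}(\theta),&\theta\le\lceil l^2/2\rceil.\end{cases}$$
For $\varepsilon>-\frac12$, define a pencil $W^\varepsilon$ by the following replacements. Blocks not mentioned are kept, and $\xi'$ denotes a real point different from $\xi$.

**(a)** *Suppose $d=0$, or $m(\xi)<d/2$ for all real $\xi$.* Replace each $\mathsf E_l(\xi)$ by $l\,\mathsf E_1(\xi)$ and each $\mathsf C_n(\zeta)$ by $n\,\mathsf C_1(\zeta)$.

**(b)** *Suppose $m(\xi)=d/2>0$ for some $\xi$.* Replace the regular part by $\frac d2\mathsf E_1(\xi)\oplus\frac d2\mathsf E_1(\xi')$.

**(c)** *Suppose $m(\xi)>d/2$ for some $\xi$.* Let $\mathsf E_{l_i}(\xi)$ be the blocks at $\xi$, let $\mathsf K_{k_j}$ be the $\mathsf K$-blocks, and put $b=d-m(\xi)$. Let $\theta>1$ be the unique solution (see §5) of
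$$F(\theta):=\sum_ih_{l_i}(\theta)-\sum_jg_{k_j}(\theta)-b\theta=2\varepsilon.\tag{1}$$
Let $\kappa\ge0$ be the largest integer with $2\kappa^2<\theta$. Replace

* the sum of the regular blocks not at $\xi$ by $b\,\mathsf E_1(\xi')$;
* each $\mathsf K_k$ with $k>\kappa$ by $\mathsf K_\kappa\oplus(k-\kappa)\,\mathsf E_1(\xi')$;
* each $\mathsf E_l(\xi)$ with $\lceil l^2/2\rceil\ge\theta$ by $2\mathsf K_\kappa\oplus(l-1-2\kappa)\,\mathsf E_1(\xi')$.

In the last rule $l\ge2\kappa+1$, because $\lceil l^2/2\rceil>2\kappa^2$.

### Results

**Theorem A.** *Let $W$ be any pencil.*

1. *The soliton limit of $\mathfrak n_W$ is $\mathfrak n_{W^\varepsilon}$ with $\varepsilon=1$.*
2. *If $q\ge5$, the soliton limit of $\mathfrak n_W^*$ is $\mathfrak n^*_{W^\varepsilon}$ with $\varepsilon=-1/(q-1)$.*

In case (c), define the integers
$$S=\sum_il_i-b,\qquad T=\sum_i\frac{2l_i^3+l_i}3+\sum_j\frac{k_j(k_j+1)(2k_j+1)}3,$$
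and let $N$ be the largest of the numbers $\lceil l_i^2/2\rceil$ and $2k_j^2$.

**Theorem B.** *Let $\mathfrak n$ be $\mathfrak n_W$, or $\mathfrak n_W^*$ with $q\ge5$. Then $\mathfrak n$ is an Einstein nilradical if and only if:*

* *in case (a), every regular block is of the form $\mathsf E_1$ or $\mathsf C_1$;*
* *in case (b), the regular part is $\frac d2\mathsf E_1(\xi)\oplus\frac d2\mathsf E_1(\xi')$ for some $\xi'$;*
* *in case (c), the regular blocks not at $\xi$ form $b\,\mathsf E_1(\xi')$ for some $\xi'$, and*
$$SN\le T+1\quad\text{for }\mathfrak n_W,\qquad\qquad SN\le T-1\quad\text{for }\mathfrak n_W^*.$$

*In particular, if $\mathfrak n_W^*$ is an Einstein nilradical, then so is $\mathfrak n_W$.*

**Theorem C.** *Let $q\ge6$ and $1\le p\le D$. Some algebra of type $(p,q)$ fails to be an Einstein nilradical if and only if*
$$2\le p\le D-2\quad\text{and}\quad(p,q)\notin\{(2,6),(2,7),(13,6)\}.$$
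*In all these cases the algebra can be chosen indecomposable.*

The part of Theorem B concerning $\mathfrak n_W$ is Nikolayevsky's theorem. It describes the fixed points of the map $W\mapsto W^1$. The new results are Theorem A, the part of Theorem B concerning $\mathfrak n_W^*$, and Theorem C. The last contains the ranges of Jablonski and Oscari and answers Oscari's question.

**Example.** Let $W=\mathsf K_1\oplus m\,\mathsf E_1(\xi)$ with $m\ge1$. Then $SN-T=m-2$. So $\mathfrak n_W$ is an Einstein nilradical exactly for $m\le3$, and $\mathfrak n_W^*$ exactly for $m=1$. For $m\ge4$, the soliton limit of $\mathfrak n_W$ is $\mathfrak h_{2m+1}\oplus\mathfrak h_3\oplus\mathbb R$, where $\mathfrak h$ denotes a Heisenberg algebra.

## 2. Recognizing the limit

Let $\mathcal V=\Lambda^2(\mathbb R^n)^*\otimes\mathbb R^n$, with its natural $\mathrm{GL}(n)$-action and $|\mu|^2=\sum_{i,j}|\mu(e_i,e_j)|^2$. The derivative of the action is
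$$\pi(A)\mu=A\mu-\mu(A\cdot,\cdot)-\mu(\cdot,A\cdot).$$
Define a symmetric operator $\operatorname{Ric}_\mu$ by
$$\operatorname{tr}(\operatorname{Ric}_\mu A)=\tfrac14\langle\pi(A)\mu,\mu\rangle,\tag{2}$$
and put $\mathcal E(\mu)=|\operatorname{Ric}_\mu|^2/|\mu|^4$. For a nilpotent Lie bracket, $\operatorname{Ric}_\mu$ is the Ricci operator. We use three known facts.

**(F1)** [L2] The nilpotent critical points of $\mathcal E$ are the nilsolitons. Up to scaling, reparametrization and pull-back, the Ricci flow is the negative gradient flow of $\mathcal E$. This flow stays in one $\mathrm{GL}(n)$-orbit and converges to a bracket defining the limit soliton.

**(F2)** [HSS; BL1, Theorem 1.3] The set $\mathcal V\setminus\{0\}$ is a finite disjoint union of $\mathrm{GL}(n)$-invariant strata. The flow from a point of a stratum $\mathcal S$ converges to a critical point in $\mathcal S$. All critical points in $\mathcal S$ have the same energy $\mathcal E_{\mathcal S}$. Nonzero points of $\overline{\mathcal S}\setminus\mathcal S$ lie in strata of strictly larger critical energy.

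**(F3)** [HSS; see also F, §2] For $\mu\in\mathcal S$, the critical point in $\overline{\mathrm{GL}(n)\mu}\cap\mathcal S$ is unique up to $\mathrm O(n)$ and scaling.

For a symmetric $q\times q$ matrix $A$, write $\widehat AJ=AJ+JA$. This is a symmetric operator on $\Lambda$, and $\langle\widehat AJ,J\rangle=\operatorname{tr}(AJ^tJ)$.

**Definition.** Let $J_1,\dots,J_p\in\Lambda$ be nonzero and mutually orthogonal, and put $R=\sum_aJ_a^tJ_a$. The tuple is *$\varepsilon$-balanced* if there are numbers $\nu_a$ and $c$ with
$$\widehat RJ_a=\nu_aJ_a,\qquad|J_a|^2+\varepsilon\nu_a=c\qquad\text{for all }a.$$
A $p$-dimensional subspace $W$ is *attracted* to the tuple if there is a sequence of subspaces congruent to $W$, with bases $(J_a+P_a)$, such that

* each $P_a$ tends to $0$ along the sequence, and
* each $P_a$ lies in the sum of the eigenspaces of $\widehat R$ with eigenvalues $\ge\nu_a$.

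The next lemma adapts the standard Kirwan–Ness argument; compare [LW].

**Lemma 1.** *If $W$ is attracted to a $1$-balanced tuple, then the algebra defined by that tuple is the soliton limit of $\mathfrak n_W$.*

*Proof.* Let $\mu_0$ be the bracket of the tuple. Its Ricci operator is $-R/2$ on $\mathbb R^q$ and $|J_a|^2/2$ on $z_a$. Put $\Phi=\operatorname{Ric}_{\mu_0}+\frac c2I$. Then $\Phi=(cI-R)/2$ on $\mathbb R^q$, and $\Phi z_a=(c-\nu_a/2)z_a$.

Hence $\pi(\Phi)$ acts on the $a$-th entry of any tuple as $\frac12(\widehat R-\nu_a)$. In particular $\pi(\Phi)\mu_0=0$, so $\mu_0$ is a nilsoliton. Let $\mathcal V_+$ be the sum of the eigenspaces of $\pi(\Phi)$ with nonnegative eigenvalues. By hypothesis, the orbit $\mathcal O$ of $\mathfrak n_W$ meets $\mathcal V_+$ and has $\mu_0$ in its closure.

In a suitably ordered orthonormal eigenbasis of $\Phi$, the triangular group preserves $\mathcal V_+$. By the QR decomposition, every point of $\mathcal O$ is therefore $\mathrm O(n)$-conjugate to some $\mu\in\mathcal V_+$. Since $\pi(I)=-\mathrm{id}$, formula (2) gives
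$$\operatorname{tr}(\operatorname{Ric}_\mu\operatorname{Ric}_{\mu_0})\ge\tfrac c8|\mu|^2,\qquad|\operatorname{Ric}_{\mu_0}|^2=\tfrac c8|\mu_0|^2.$$
By Cauchy–Schwarz, $\mathcal E\ge\mathcal E(\mu_0)$ on $\mathcal O$.

Let $\mathcal S$ be the stratum containing $\mathcal O$. Following the flow gives $\mathcal E_{\mathcal S}\ge\mathcal E(\mu_0)$. As $\mu_0\in\overline{\mathcal S}$ is critical, (F2) forces $\mu_0\in\mathcal S$. By (F3), the limit of the flow from any point of $\mathcal O$ equals $\mu_0$ up to $\mathrm O(n)$ and scaling. ∎

## 3. Passing to the dual

Passing to the dual changes the parameter $\varepsilon$ from $1$ to $-1/(q-1)$.

**Lemma 2.** *Let $q\ge5$ and $\varepsilon=-1/(q-1)$. Suppose a pencil $W$ is attracted to an $\varepsilon$-balanced pair $(J_1,J_2)$ with span $W_0$. Then $W^\perp$ is attracted to a $1$-balanced basis of $W_0^\perp$.*

*Proof.* **Step 1: $c>0$.** Let $M=\max_a|J_a|^2$, and work in an orthonormal eigenbasis of $R$. The eigenvalue of $\widehat R$ on $e_{ij}$ is
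$$\sum_a\big(|J_ae_i|^2+|J_ae_j|^2\big)\le\sum_a\big(|J_a|^2+\langle J_a,e_{ij}\rangle^2\big)\le3M,$$
where the last step uses Bessel's inequality. Taking $a$ with $|J_a|^2=M$ gives $c\ge M-3M/(q-1)>0$.

**Step 2: the balanced basis.** The matrix
$$B=\frac c2I+\frac R{q-1}$$
is positive definite, and $\widehat BJ_a=|J_a|^2J_a$. Hence $W_0^\perp$ has an orthogonal basis $H_1,\dots,H_{D-2}$ with $\widehat BH_i=|H_i|^2H_i$.

Consider any orthogonal basis $\{X\}$ of $\Lambda$ with $\widehat BX=|X|^2X$. For symmetric $A$ we have $\operatorname{tr}(A\sum X^tX)=\operatorname{tr}(\widehat A\widehat B)$, so $\sum X^tX$ does not depend on the choice of such a basis. Taking the basis $\sqrt{b_i+b_j}\,e_{ij}$, where $B=\operatorname{diag}(b_i)$, gives
$$\sum X^tX=(q-2)B+(\operatorname{tr}B)I.$$
Apply this to the basis $\{J_a,H_i\}$ and subtract $R=(q-1)(B-\frac c2I)$. We get
$$R^*:=\sum_iH_i^tH_i=\tfrac{c^*}2I-B,\qquad c^*=2\operatorname{tr}B+(q-1)c.\tag{3}$$
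Thus $\widehat{R^*}H_i=(c^*-|H_i|^2)H_i$, and $(H_i)$ is $1$-balanced.

**Step 3: attraction.** Let $W'=\operatorname{span}(J_a+P_a)$ run through the attracting sequence. Fix $i$, and let $\eta$ be the $\widehat R$-eigenvalue of $H_i$. We seek
$$L_i\in\operatorname{span}\{J_a:\nu_a\le\eta\}\quad\text{with}\quad H_i+L_i\perp W'.$$
If $\nu_a>\eta$, orthogonality to $J_a+P_a$ is automatic, since the two vectors lie in different sums of eigenspaces. The remaining conditions form a square linear system. Its matrix tends to an invertible diagonal matrix, and its right-hand side tends to zero. So $L_i$ exists for small $P_a$, and $L_i\to0$.

The $H_i+L_i$ form a basis of $W'^\perp$, which is congruent to $W^\perp$. By (3), $\widehat{R^*}$ is a decreasing affine function of $\widehat R$. Hence the $\widehat{R^*}$-eigenvalues occurring in $L_i$ are at least that of $H_i$. ∎

## 4. Weighted paths

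For a weighted path, $J_1\perp J_2$ and $R$ is diagonal. The entry of $R$ at a vertex is the sum of the weights of the edges at that vertex.

Write the consecutive weights as $x_1,y_1,x_2,y_2,\dots$, with absent weights equal to zero. The equations $\widehat RJ_a=\nu_aJ_a$ say that
$$y_{t-1}+2x_t+y_t=\nu_1\ \text{ if }x_t>0,\qquad x_t+2y_t+x_{t+1}=\nu_2\ \text{ if }y_t>0.\tag{4}$$
Call $2(|J_1|^2-|J_2|^2)=2(\sum x_t-\sum y_t)$ the *excess* of the path. The following solutions of (4) are renormalizations of those in [N1, §3.3].

**Symmetric weights.** On $\mathsf K_k$, the weights
$$x_t=\frac{2(k+1-t)}{2k+1},\qquad y_t=\frac{2t}{2k+1}\tag{5}$$
are positive, solve (4) with $\nu_1=\nu_2=2$, and have excess zero.

**$\theta$-weights.** Let $(\nu_1,\nu_2)=(\theta-1,\theta)$. For any $\lambda$, the sequences
$$y_t=t(\lambda-t),\qquad x_t=\tfrac12(\theta-1-y_{t-1}-y_t)$$
satisfy both recurrences in (4), and $y_0=0$. The other end of the path determines $\lambda$.

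*On $\mathsf E_l$,* take $\lambda=l$, so that $y_l=0$. Then
$$4x_t=2\theta-l^2-1+(2t-l-1)^2.$$
All weights are positive exactly when $\theta>\lceil l^2/2\rceil$. Since $\sum y_t=(l^3-l)/6$, the excess is then
$$l(\theta-1)-4\sum y_t=l\theta-\tfrac13(2l^3+l)=h_l(\theta).$$

*On $\mathsf K_k$,* take $\lambda=k+\eta$ with $\eta=(\theta+k)/(2k+1)$. Then
$$x_t=(k+1-t)(\eta-t),\qquad y_t=t(\eta+k-t),$$
so $x_{k+1}=0$. All weights are positive exactly when $\theta>2k^2$. The terms containing $\eta$ cancel in the excess, which then equals
$$-\tfrac13k(k+1)(2k+1)=-g_k(\theta).$$

When positivity fails, we cut the path.

**Lemma 3.** *Let $\theta>1$, and let $\kappa$ be the largest integer with $2\kappa^2<\theta$. Each path $\mathsf K_k$ or $\mathsf E_l$ has nonnegative weights such that:*

1. *(4) holds with $(\nu_1,\nu_2)=(\theta-1,\theta)$, and the excess is $-g_k(\theta)$ or $h_l(\theta)$ respectively;*
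2. *every edge of weight zero has colour $1$ and $\widehat R$-eigenvalue at least $\theta-1$;*
3. *the resulting pair has the blocks prescribed in (c), with $\xi=[J_2]$ and $\xi'=[J_1]$.*

*Proof.* If the $\theta$-weights are positive, use them. Otherwise put the $\theta$-weights of $\mathsf K_\kappa$ on the first $2\kappa$ edges. For $\mathsf E_l$, do the same starting from the other end; this is possible since $l\ge2\kappa+1$. Give all remaining edges of colour $1$ weight $0$, and all remaining edges of colour $2$ weight $\theta/2$.

Equations (4) and statement 3 are immediate. Each isolated edge of colour $2$ has excess $-\theta$. For $k\ge\kappa$ we have $g_k(\theta)=g_\kappa(\theta)+(k-\kappa)\theta$. So the excess is $-g_k(\theta)$ for $\mathsf K_k$, and it is
$$-2g_\kappa(\theta)-(l-1-2\kappa)\theta=h_l(\theta)$$
for $\mathsf E_l$.

At the inner end of a copy of $\mathsf K_\kappa$, the entry of $R$ is $r=\kappa(\theta+\kappa)/(2\kappa+1)$. An edge of weight zero therefore has eigenvalue $\theta$, $r+\theta/2$ or $2r$. The last value occurs only for $\mathsf E_l$ with $l=2\kappa+1$. Now
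$$r+\tfrac\theta2\ge\theta-1\iff\theta\le2(\kappa+1)^2,\qquad 2r\ge\theta-1\iff\theta\le2\kappa^2+2\kappa+1.$$
The first inequality holds by the definition of $\kappa$. When $l=2\kappa+1$, the second reads $\theta\le\lceil l^2/2\rceil$, which holds because the path was cut. ∎

## 5. Proof of Theorem A

By Lemmas 1 and 2, it suffices to prove the following.

**Proposition 4.** *For every $\varepsilon>-\frac12$, every pencil $W$ is attracted to an $\varepsilon$-balanced pair whose span is congruent to $W^\varepsilon$.*

### Case (a)

If $d=0$, use the weights (5). Assume $d>0$.

In a suitable basis of $W$, each regular block has the form
$$\left(\begin{pmatrix}0&I\\-I&0\end{pmatrix},\ \begin{pmatrix}0&X\\-X^t&0\end{pmatrix}\right),$$
with $X$ a real Jordan block. Conjugation of $X$ is induced by a congruence, and it can make the nilpotent part of $X$ arbitrarily small. So the regular part of $W^\varepsilon$ is a limit of congruent copies of the regular part of $W$.

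Index the regular blocks of $W^\varepsilon$ by $\beta$, and regard each as a linear function of $A\in W$. Let their sizes be $2r_\beta$, so that $r_\beta\in\{1,2\}$ and $\sum r_\beta=d$. A block $\mathsf E_1$ is a linear form times $e_{12}$. A block $\mathsf C_1$ is spanned by two anticommuting orthogonal complex structures. Thus on block $\beta$ we have $A^2=-Q_\beta(A)I$, where $Q_\beta$ is a positive semidefinite quadratic form on $W$. It has kernel $\xi$ for $\mathsf E_1(\xi)$, and it is definite for $\mathsf C_1$.

As in [N1, §3.2], we minimize
$$f(A_1,A_2)=\prod_\beta\big(Q_\beta(A_1)+Q_\beta(A_2)\big)^{r_\beta}$$
over bases of $W$ of unit area. Rotating the basis does not change $f$, so we may take $(A_1,A_2)=(e^tU_1,e^{-t}U_2)$ with $U_1,U_2$ orthonormal and $t\ge0$.

There is a $\delta>0$, independent of $U_1,U_2$, with two properties. First, $Q_\beta(U_1)+Q_\beta(U_2)\ge\delta$ for all $\beta$. Second, $Q_\beta(U_1)\ge\delta$ except possibly for blocks at a single real point. Hence
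$$f\ge\delta^d\exp\big(2t(d-2\max_\xi m(\xi))\big).$$
This tends to infinity with $t$, so $f$ attains its minimum.

Write the $Q_\beta$ as matrices in a minimizing basis. The first-order condition says that $\sum r_\beta Q_\beta/\operatorname{tr}Q_\beta$ is scalar. Rescale each block by a congruence so that $\operatorname{tr}Q_\beta=1$. On the regular part we then have $R=I$, and the Gram matrix of the pair is the scalar matrix $\sum r_\beta Q_\beta$.

In the same basis of $W$, put the weights (5) on the $\mathsf K$-blocks. The resulting pair is orthogonal, with $|J_1|=|J_2|$ and $\nu_1=\nu_2=2$. It is therefore $\varepsilon$-balanced. The small perturbations that restore $W$ are supported on the regular part, where $\widehat R=2$. So $W$ is attracted to this pair.

### Preparation for cases (b) and (c)

Choose a basis $(A_1,A_2)$ of $W$ with $[A_2]=\xi$. The $\mathsf K$-blocks and the blocks at $\xi$ are then paths. Let $V''$ be the space of the other blocks. It has dimension $2b$, where $b=d-m(\xi)$.

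Since $A_2$ is nondegenerate on $V''$, for any $\gamma>0$ we can bring the pair on $V''$ to the form $(X,\sqrt\gamma\,I_0)$, with $I_0$ the standard complex structure. We may replace $A_1$ by $sA_1$ and then readjust the path weights. Consequently, for every $s>0$:

> $(*)$ $W$ is congruent to the span of the pair that has any prescribed positive weights on the paths and equals $(sX,\sqrt\gamma\,I_0)$ on $V''$.

Given nonnegative weights on the paths, let $(J_1,J_2)$ be the pair that has those weights and equals $(0,\sqrt\gamma\,I_0)$ on $V''$. Apply $(*)$ with the zero weights replaced by $s^2$, and let $s\to0$. This exhibits $(J_1,J_2)$ as a limit of bases of pencils congruent to $W$. The perturbations are supported on the edges of weight zero and on $V''$.

### Case (b)

Use (5) on the $\mathsf K$-blocks. On the blocks at $\xi$ take $x_t=1$ and $y_t=0$, and take $\gamma=1$. Then $R=I$ on the regular part and $\nu_1=\nu_2=2$. Also $|J_1|=|J_2|$, because $m(\xi)=b$.

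So the pair is $\varepsilon$-balanced, and it spans $W^\varepsilon$. All perturbations have $\widehat R$-eigenvalue $2$, so $W$ is attracted to it.

### Case (c)

We first solve (1). The two formulas for $h_l$ agree at $\theta=\lceil l^2/2\rceil$. Their common value is $-\frac13(4n^3+2n)$ for $l=2n$, and $-\frac23n(n+1)(2n+1)$ for $l=2n+1$. The functions $-g_k$ and $h_l$ are thus continuous and piecewise linear, with nondecreasing slopes. Hence $F$ is convex. Moreover,
$$F(1)=-\sum_i(l_i-1)-\sum_jk_j-b=-\tfrac12\operatorname{rank}A_2\le-1<2\varepsilon,$$
and
$$F(t)=St-T\quad\text{for }t\ge N,\qquad S=2m(\xi)-d>0.\tag{6}$$
So (1) has a unique solution $\theta>1$, and for $t\ge1$,
$$t<\theta\iff F(t)<2\varepsilon.\tag{7}$$

Use the weights of Lemma 3 on the paths, and take $\gamma=\theta/2$. Then $J_1\perp J_2$, we have $(\nu_1,\nu_2)=(\theta-1,\theta)$, and
$$|J_1|^2-|J_2|^2=\tfrac12F(\theta)=\varepsilon=\varepsilon(\nu_2-\nu_1).$$

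The matrix $J_2$ is nonzero because it has the same rank as $A_2$. If $J_1$ were zero, every edge of colour $2$ would have weight $\theta/2$ by (4). This would give $\varepsilon=-|J_2|^2\le-\theta/2<-\frac12$, a contradiction.

The pair is therefore $\varepsilon$-balanced, and it spans $W^\varepsilon$. Only $J_1$ is perturbed. The eigenvalues of $\widehat R$ occurring in the perturbation are at least $\theta-1$ on the paths, by Lemma 3, and equal to $\theta$ on $V''$. So $W$ is attracted to the pair.

This proves Proposition 4 and Theorem A. ∎

## 6. Proof of Theorem B

By Theorem A, $\mathfrak n$ is an Einstein nilradical exactly when $W^\varepsilon$ is congruent to $W$, for the relevant $\varepsilon$. In cases (a) and (b), the assertion follows from the uniqueness of the normal form.

Consider case (c). No replacement decreases the number of blocks. The number increases unless no path is cut and every regular block away from $\xi$ is an $\mathsf E_1$. If both conditions hold, the number of distinct points decreases unless the blocks away from $\xi$ all lie at one point. If that holds too, then $W^\varepsilon$ is congruent to $W$.

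No path is cut exactly when $N<\theta$. By (6) and (7), this means
$$SN-T<2\varepsilon.$$
The left-hand side is an integer. For $\varepsilon=1$ the condition is $SN\le T+1$. For $\varepsilon=-1/(q-1)$ we have $-1<2\varepsilon<0$, and the condition is $SN\le T-1$. ∎

## 7. Proof of Theorem C

As recalled in §1, all algebras with $p\in\{1,D-1,D\}$ are Einstein nilradicals.

### 7.1. The cases $p=2$ and $p=D-2$

Let $q\le7$, so that $d\le3$. In cases (a) and (b), the condition of Theorem B then holds automatically. In case (c) we have $b\le1$, so only the value of $SN-T$ matters. The table lists all possibilities, omitting $\mathsf K_0$-blocks and writing $\mathsf E_l=\mathsf E_l(\xi)$, $\mathsf E_1'=\mathsf E_1(\xi')$.

| Pencil | $SN-T$ | Pencil | $SN-T$ |
|---|---|---|---|
| $2\mathsf E_1\oplus\mathsf E_1'$ | $-1$ | $\mathsf K_1\oplus\mathsf E_1$ | $-1$ |
| $\mathsf E_2$ | $-2$ | $\mathsf K_2\oplus\mathsf E_1$ | $-3$ |
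| $\mathsf E_2\oplus\mathsf E_1'$ | $-4$ | $\mathsf K_1\oplus\mathsf E_2$ | $-4$ |
| $\mathsf E_2\oplus\mathsf E_1$ | $-1$ | $\mathsf K_1\oplus2\mathsf E_1$ | $0$ |
| $\mathsf E_3$ | $-4$ | | |

The value $0$ occurs only for $q=7$. So all algebras of types $(2,6)$, $(2,7)$ and $(13,6)$ are Einstein nilradicals, while one algebra of type $(19,7)$ is not.

For even $q\ge8$, take $W=\mathsf E_2(\xi')\oplus\frac{q-4}2\mathsf E_1(\xi)$. For odd $q\ge9$, take $W=\mathsf K_2\oplus m\,\mathsf E_1(\xi)$ with $m=(q-5)/2$; here $SN-T=7m-10\ge4$. In both cases, Theorem B shows that neither $\mathfrak n_W$ nor $\mathfrak n_W^*$ is an Einstein nilradical.

These examples are indecomposable. A decomposable algebra of type $(2,q)$ has an abelian factor or is a sum of two Heisenberg algebras, so its pencil has a $\mathsf K_0$-block or only $\mathsf E_1$-blocks. Any decomposable algebra has $p\le D-(q-1)<D-2$.

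### 7.2. Coloured graphs

It remains to treat $3\le p\le D-3$. Take a simple graph on $q$ vertices whose edges are coloured with $p$ colours, adjacent edges having different colours. It defines an algebra of type $(p,q)$ by $[x_i,x_j]=z_a$ for each edge $ij$, $i<j$, of colour $a$.

This basis is nice in the sense of [N2]. By [N2, Theorem 3], the algebra is an Einstein nilradical exactly when there are **positive** edge weights with
$$\rho_i+\rho_j+\tau_a=1\quad\text{for every edge }ij\text{ of colour }a.\tag{8}$$
Here $\rho_i$ is the total weight of the edges at $i$, and $\tau_a$ is the total weight of colour $a$. The matrix of the system (8) is the Gram matrix of the vectors $x_i+x_j-z_a$.

**Sparse examples.** Take an edge $uv$ and $m\ge1$ isolated edges, all of colour $0$. Attach $r\ge1$ pendant edges at $u$ and one pendant edge $vv'$ at $v$, each with its own colour. Consider three variants.

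1. Add nothing. Then $p=r+2$ and $q-p=2m+1$.
2. Add a pendant edge $uu'$ with the colour of $vv'$. Then $p=r+2$ and $q-p=2m+2$.
3. Take $m=1$, and add a vertex joined to $u$ and $v$ by edges of two new colours. Then $p=r+4$ and $q-p=2$.

These cover all $3\le p\le q-2$ with $q\ge6$, except $(4,6)$.

Suppose (8) has a positive solution. Let $w$ be the weight of one of the $r$ pendant edges at $u$. Let $y$ be the weight of $vv'$, and let $x$ be the weight of $uu'$, with $x=0$ if that edge is absent. Then
$$\rho_u+2w=1,\qquad\rho_v+2y+x=1,\qquad\rho_u>w+x,\qquad\rho_v>y.$$
Hence $3\rho_u>1+2x$ and $3\rho_v>1-x$. The equation for $uv$ now gives $\tau_0<\frac13$. But an isolated edge of weight $h$ gives $1=2h+\tau_0\le3\tau_0$, a contradiction.

**Dense examples.** Let $\Gamma$ be a graph with $p$ edges, all of different colours. Suppose it has four distinct vertices $i,j,k,l$ such that

* $ij$ is an edge and $kl$ is not;
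* $i,k$ lie in one orbit of the automorphism group of the uncoloured graph, and so do $j,l$.

Form $\Gamma^+$ by adding the edge $kl$ with the colour of $ij$.

For both $\Gamma$ and $\Gamma^+$, the vectors whose Gram matrix defines (8) are linearly independent. So each system has exactly one real solution. The solution for $\Gamma$ is invariant under automorphisms, whence $\rho_i=\rho_k$ and $\rho_j=\rho_l$. Extending it by weight zero on $kl$ therefore solves (8) for $\Gamma^+$. Thus the algebra of $\Gamma^+$, which has type $(p,q)$, is not an Einstein nilradical.

We now construct such graphs with $\Gamma^+$ connected. For $p=D-3$, delete the edges $12,34,56$ from the complete graph, and take $(i,j,k,l)=(3,5,1,2)$.

For smaller $p$, start with the vertex sets $A=\{i,k\}$ and $C=\{j,l,j',l'\}$ and the edges $ij,il,kj',kl'$. Optionally add $ik$. On $C$ put the empty graph, the matching $\{jl,j'l'\}$, its complement, or the complete graph. This gives any number of edges from $4$ to $11$. The permutations $(j\,l)$ and $(i\,k)(j\,j')(l\,l')$ are automorphisms. This finishes the case $q=6$.

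If $n=q-6\ge1$, add any connected graph on $n$ new vertices. Join each new vertex to all of $A$, all of $C$, both, or neither, making at least one such join. The two permutations remain automorphisms. The number of joining edges can be any even number from $2$ to $6n$. Hence $p$ takes every value from
$$4+2+(n-1)=q-1\qquad\text{to}\qquad11+6n+\tbinom n2=D-4.$$

### 7.3. Indecomposability of the graph examples

Write the algebra as $V\oplus Z$, where $V$ is spanned by the vertices and $Z$ by the colours. No vertex is isolated and adjacent edges have different colours, so the centre is $Z$.

Let $\mathcal C$ be the algebra of all $U\in\operatorname{End}V$ for which some $M\in\operatorname{End}Z$ satisfies $[Ux,y]=M[x,y]$ for all $x,y\in V$. By skew-symmetry, $[x,Uy]=M[x,y]$ as well. For $U,U'\in\mathcal C$,
$$[UU'x,y]=[U'x,Uy]=M'M[x,y]=[U'Ux,y].$$
So $\mathcal C$ is commutative, and it has only finitely many idempotents. A decomposition of the Lie algebra into two nonzero ideals would give an idempotent other than $0$ and $I$.

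Let $\mathfrak t$ be the space of functions $f$ on the vertices such that $f(i)+f(j)$ depends only on the colour of the edge $ij$. In our examples, $\mathfrak t$ is defined by relations on four distinct vertices each, and every relation has two vertices occurring in no other relation. Every nonzero combination of the relations therefore involves at least four vertices. In particular, $\mathfrak t$ separates the vertices.

The connected diagonal group $\exp\mathfrak t$ extends to a group of automorphisms of the Lie algebra. It thus acts on $\mathcal C$ by conjugation and fixes each idempotent $U$. Since $\mathfrak t$ separates vertices, $U$ is diagonal.

For an edge $ij$ of colour $a$, we have $Mz_a=U_{ii}z_a=U_{jj}z_a$. So the diagonal entries of $U$ agree along edges, and on edges of equal colour. The dense examples are connected, and in the sparse examples every component contains colour $0$. Hence $U$ is $0$ or $I$, and the algebra is indecomposable. This completes the proof of Theorem C. ∎

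## References

[BL1] C. Böhm, R. Lafuente, *Real geometric invariant theory*, arXiv:1701.00643.

[BL2] C. Böhm, R. Lafuente, *The Ricci flow on solvmanifolds of real type*, arXiv:1707.04186.

[F] E. A. Fernández-Culma, *On distinguished orbits of reductive representations*, arXiv:1301.4949.

[GK] C. Gordon, M. Kerr, *New homogeneous Einstein metrics of negative Ricci curvature*, Ann. Global Anal. Geom. 19 (2001).

[HSS] P. Heinzner, G. Schwarz, H. Stötzel, *Stratifications with respect to actions of real reductive groups*, Compos. Math. 144 (2008); arXiv:math/0611491.

[J] M. Jablonski, *Moduli of Einstein and non-Einstein nilradicals*, arXiv:0902.1698.

[L1] J. Lauret, *Ricci soliton homogeneous nilmanifolds*, Math. Ann. 319 (2001), 715–733.

[L2] J. Lauret, *The Ricci flow for simply connected nilmanifolds*, arXiv:1004.0946.

[LR] P. Lancaster, L. Rodman, *Canonical forms for symmetric/skew-symmetric real matrix pairs under strict equivalence and congruence*, Linear Algebra Appl. 406 (2005).

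[LW] J. Lauret, C. Will, *Einstein solvmanifolds: existence and non-existence questions*, Math. Ann. 350 (2011).

[N1] Y. Nikolayevsky, *Einstein solvmanifolds attached to two-step nilradicals*, arXiv:0805.0646.

[N2] Y. Nikolayevsky, *Einstein solvmanifolds and the pre-Einstein derivation*, Trans. Amer. Math. Soc. 363 (2011), 3935–3958.

[O] D. Oscari, *On the existence of nilsolitons on 2-step nilpotent Lie groups*, arXiv:1204.3031.

[P] T. Payne, *The Ricci flow for nilmanifolds*, arXiv:0812.2229.
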